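# The Richards equation as the limit of air–water flows with a moving water table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible flow of air and water in a porous medium under gravity, when the ratio $\mu$ of their viscosities tends to $0$. We prove, in any dimension, that every weak solution converges to the solution of the Richards equation, as long as the latter is Lipschitz continuous, has a nondegenerate water table and traps no air. If the relative permeability of the air vanishes at order $\gamma$, the relative energy is $O(\mu)$ for $\gamma\le2$ and $O(\mu^{1/(\gamma-1)})$ for $\gamma\ge2$. The second bound is optimal. We verify the hypotheses for a class of multidimensional flows with large data. Conversely, a sealed air pocket prevents convergence in dimensions one and two, and excludes any algebraic rate in dimension three.

## 1. Presentation of the problem

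The Richards equation [16] is the standard model for the motion of water in soils. It is obtained from the two-phase Darcy system by declaring that the air, being much less viscous than water, stays at atmospheric pressure. Its well-posedness goes back to [1, 15]. Its derivation is delicate, because the mobility of the air vanishes at the water table, however small the viscosity is.

Eymard, Henry and Hilhorst [10] considered this limit in a closed homogeneous medium with wells and without gravity. They proved that subsequences converge to solutions of a generalized model, in which the gradient of the air pressure vanishes wherever air is present. They also pointed out that, physically, the Richards equation itself requires every unsaturated region to be connected to the surface. Andreianov, Eymard, Ghilani and Marhraoui obtained the generalized model from a finite volume scheme [3], and identified it with the Richards equation when there are no sources [2]. In that case nothing raises the water pressure above the air pressure. To our knowledge, convergence to the Richards equation has remained open in the presence of a moving water table with water under pressure, and no rate was known.

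We prove this convergence, with a rate, in Theorem 4.1. The theorem asks for some regularity of the Richards solution, which is established for a class of flows in Theorem 5.1. It asks for none from the two-phase solutions. Theorem 6.1 concerns the optimality of the rate, and Theorem 7.1 the necessity of the connection to the atmosphere.

**Assumptions 1 (the medium).**

1. $\Omega$ is a bounded connected Lipschitz domain of $\mathbb R^d$ or of $\mathbb T^{d-1}\times\mathbb R$, with outer normal $\mathbf n$. The set $\Gamma\subset\partial\Omega$ is nonempty and relatively open.
2. The porosity $\phi(x)$ and the symmetric permeability matrix $K(x)$ are measurable, bounded and uniformly positive. The gravity $\mathbf g$ is a constant vector.

Let $a\in[0,1]$ be the air saturation, $P(a)$ the capillary pressure, and $k(a)$, $m(a)$ the relative permeabilities of water and air.

**Assumptions 2 (the constitutive laws).**

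1. $P:[0,1]\to[0,\infty]$ is continuous and strictly increasing, with $P(0)=0$. We set $c_\infty=P(1)$. The inverse $A=P^{-1}$ is $C^2$ on $(0,c_\infty)$, with $A'>0$. Moreover $A''$ is integrable near $0$, and $A/A'\to0$ at $0$.
2. $k:[0,1]\to[0,1]$ is continuous, with $k(0)=1$. It is positive and locally $\frac12$-Hölder on $[0,1)$. The function $\kappa=k\circ A$ is locally Lipschitz and integrable on $[0,c_\infty)$.
3. $m$ is continuous, and $C^{-1}a^\gamma\le m(a)\le Ca^\gamma$ for some $\gamma\ge1$.

We set $A=A'=0$ and $\kappa=1$ on $(-\infty,0]$. For $0<\mu\le1$, the two-phase problem in $\Omega\times(0,T)$ is

$$
\begin{cases}
-\phi\,\partial_ta-\nabla\cdot\big(k(a)K(\nabla p_w-\mathbf g)\big)=0,\\
\phi\,\partial_ta-\nabla\cdot\big(\mu^{-1}m(a)K\nabla p_a\big)=0,\\
p_a-p_w=P(a).
\end{cases}\tag{$\mathcal P_\mu$}
$$

The atmospheric pressure is $0$. On $\Gamma$ we prescribe $p_w=p^D$ and $p_a=(p^D)^+$. Thus the boundary is open to the atmosphere where $p^D<0$, and saturated where $p^D\ge0$. The rest of the boundary is impervious. The Richards problem is

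$$
-\phi\,\partial_t\bar a-\nabla\cdot\big(k(\bar a)K(\nabla\bar p-\mathbf g)\big)=0,\qquad \bar a=A(-\bar p),\tag{$\mathcal R$}
$$

with the same initial saturation and the same boundary conditions for the water.

**Remark 1.1.** The weight of the air is removed by subtracting its hydrostatic pressure from both pressures. An entry pressure is removed by adding a constant to $p_w$. Assumptions 2 then cover the Brooks–Corey–Burdine laws, for which $\gamma=3$. They also cover the van Genuchten–Mualem laws of exponent $n\ge2$, for which $\gamma=\frac52-\frac2n$.

## 2. The notions of solution

Let $V=\{v\in H^1(\Omega):v=0\text{ on }\Gamma\}$. We write $\bar c=-\bar p$ and $\bar k=k(\bar a)$.

**Definition 2.1 (solutions of $(\mathcal R)$).** A *Lipschitz solution* is a function $\bar p\in W^{1,\infty}(\Omega\times(0,T))$, equal to $p^D$ on $\Gamma$, with $\max\bar c<c_\infty$, such that for a.e. $t$,

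$$\int_\Omega\phi\,\partial_t\bar a\,\psi=\int_\Omega\bar kK(\nabla\bar p-\mathbf g)\cdot\nabla\psi\qquad\forall\psi\in V.\tag{2.1}$$

1. It is *nondegenerate* if there are $\eta_0>0$ and vector fields $b(\cdot,t)$, bounded in $W^{1,\infty}(\Omega)$ uniformly in $t\in[0,T]$, with the following property. For every $t$, on the set $\{|\bar c(\cdot,t)|<\eta_0\}$, one has $b\cdot\nabla\bar c\ge1$ a.e. in $\Omega$ and $b\cdot\mathbf n\le0$ a.e. on $\partial\Omega\setminus\Gamma$.
2. It is *ventilated* if, for every $t\in[0,T]$, each connected component of $\{x\in\overline\Omega:\bar c(x,t)>0\}$ meets $\Gamma$.

If $\nabla\bar p$ is continuous and the water table $\{\bar p=0\}$ avoids $\partial\Omega\setminus\Gamma$, nondegeneracy just means that $\nabla\bar p\ne0$ on the water table.

From now on $\bar p$ is a Lipschitz solution, and it provides the data of $(\mathcal P_\mu)$. We use the global pressure $\pi=p_w+G(c)=p_a-H(c)$ of [4, 7], where

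$$c=P(a),\qquad \ell=m/\mu,\qquad\lambda=k+\ell,\qquad f=\ell/\lambda,$$

$$G(c)=\int_0^cf\circ A,\qquad H(c)=\int_0^c(1-f)\circ A,\qquad\theta(c)=\int_0^c(kf)\circ A.$$

The functions $H$ and $\theta$ are bounded, since $\kappa$ is integrable. We omit the arguments $a$ and $c$ when there is no ambiguity.

**Definition 2.2 (weak solution of $(\mathcal P_\mu)$).** A pair $(a,\pi)$ is a weak solution if:

1. $0\le a\le1$, $\phi\partial_ta\in L^2(0,T;V')$ and $a(0)=\bar a(0)$;
2. $\theta(c)-\theta(\bar c^+)$ and $\pi-\bar p-G(\bar c^+)$ belong to $L^2(0,T;V)$;
3. for a.e. $t$ and all $\psi\in V$,

$$\langle\phi\partial_ta,\psi\rangle=\int_\Omega K(k\nabla\pi-\nabla\theta-k\mathbf g)\cdot\nabla\psi=-\int_\Omega K(\ell\nabla\pi+\nabla\theta)\cdot\nabla\psi.\tag{2.2}$$

The existence theory for this formulation is classical [4, 7, 8]. Our results apply to every weak solution, so uniqueness plays no role.

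We set $\nabla c=\nabla\theta/(kf)$ on $\{0<a<1\}$ and $\nabla c=0$ elsewhere. We then define the measurable fields

$$\nabla p_w=\nabla\pi-f\nabla c,\qquad\nabla p_a=\nabla\pi+(1-f)\nabla c.$$

They satisfy $k\nabla p_w=k\nabla\pi-\nabla\theta$ and $\ell\nabla p_a=\ell\nabla\pi+\nabla\theta$. With $|v|_K^2=Kv\cdot v$, one also has

$$k|\nabla p_w|_K^2+\ell|\nabla p_a|_K^2=\lambda|\nabla\pi|_K^2+kf|\nabla c|_K^2.\tag{2.3}$$

We write $[s]_\alpha^\beta=(s\vee\alpha)\wedge\beta$. For $0<\alpha<\beta<c_\infty$, the functions $[c]_\alpha^\beta$, $G(c\wedge\beta)$ and $H(c\vee\alpha)$ are Lipschitz functions of $\theta$. They therefore belong to $L^2(0,T;H^1(\Omega))$, with the expected gradients. Unless otherwise indicated, the constants $C$ depend on $\bar p$, $T$ and the data, but not on $\mu$ or on the weak solution.

## 3. A relative energy inequality

Complete $P$ into a monotone graph by setting $\tilde P(0)=(-\infty,0]$, as in [6]. This graph is the subdifferential of the capillary energy (see [5]), and the constitutive law of $(\mathcal R)$ reads $\bar c\in\tilde P(\bar a)$. We apply the relative entropy method [9, 14] with this subgradient. Let $\Pi(s)=\int_0^sA$ and

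$$e=\int_{\bar a}^a\big(P(\alpha)-\bar c\big)\,d\alpha=\int_0^aP-\bar c\,a+\Pi(\bar c),$$

$$E=\int_\Omega\phi e,\qquad D=\int_\Omega k|\nabla p_w-\nabla\bar p|^2+\ell|\nabla p_a|^2.$$

Fix $L$ with $\max\bar c^+<L<c_\infty$. Since $A$ is Lipschitz and strictly increasing on $[0,L]$,

$$(a-\bar a)^2+a\,\bar p^+\le Ce,\qquad\mathbf 1_{\{|c-\bar c^+|\ge\delta\}}\le C_\delta\,e\quad\text{for all }\delta>0.\tag{3.1}$$

The term $a\bar p^+$ measures the air lying below the water table. It plays the same part as the weighted volume error in [11].

As the medium may dry out, we truncate the water pressure. Set

$$w=-\pi+G(c\wedge L)-H(c\vee L)+H(L),\qquad y=\bar c-w\in L^2(0,T;V).\tag{3.2}$$

Then $\nabla w=-\nabla p_w$ on $\{c\le L\}$ and $\nabla w=-\nabla p_a$ on $\{c>L\}$. In particular $\nabla y=\nabla p_w-\nabla\bar p$ on $\{c\le L\}$, and

$$\|\nabla y\|_2^2\le C\big(D+|\{c>L\}|\big)\le C(D+E).\tag{3.3}$$

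**Proposition 3.1.** *For a.e. $\tau\in(0,T)$,*

$$E(\tau)+\frac1C\int_0^\tau D\le-\int_0^\tau\!\!\int_\Omega\phi\,\partial_t\bar c\,\big(a-\bar a+A'(\bar c)y\big)+C\int_0^\tau\!\!\int_\Omega\Big((k-\bar k)^2+\mathbf 1_{\{c>L\}}\Big).\tag{3.4}$$

We need a variant of the chain rule of Alt and Luckhaus [1].

**Lemma 3.2.** *Let $\xi(x,t,\alpha)$ be bounded, measurable in $x$, uniformly Lipschitz in $t$, and continuous and nondecreasing in $\alpha\in[0,1]$. Let $\Xi=\int_{\alpha_0}^\alpha\xi$, with $\alpha_0\in[0,1]$ fixed. If $\xi(\cdot,\cdot,a)\in L^2(0,T;V)$, then for a.e. $\tau$,*

$$\Big[\int_\Omega\phi\,\Xi(x,t,a)\Big]_0^\tau\le\int_0^\tau\langle\phi\partial_ta,\xi(\cdot,t,a)\rangle+\int_0^\tau\!\!\int_\Omega\phi\,(\partial_t\Xi)(x,t,a).$$

**Proof.** Put $a(t)=a(0)$ for $t<0$. By convexity,

$$\Xi(t,a(t))-\Xi(t,a(t-h))\le\xi(t,a(t))\,\big(a(t)-a(t-h)\big).$$

The integral of the left-hand side over $(0,\tau)$ equals

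$$\int_{\tau-h}^\tau\Xi(t,a(t))-\int_0^h\Xi(t,a(0))-\int_0^{\tau-h}\big(\Xi(t+h,a(t))-\Xi(t,a(t))\big).$$

Multiply by $\phi/h$, integrate over $\Omega$ and let $h\to0$. The difference quotients of $\phi a$ converge in $L^2(0,T;V')$. Those of $\Xi$ are bounded and uniformly Lipschitz in $\alpha$, so for a.e. $(x,t)$ they converge for all $\alpha$. ∎

**Proof of Proposition 3.1.** Here $\mu$ is fixed, while $\nu\downarrow0$ and $M\uparrow c_\infty$, with $L<M<c_\infty$. Set

$$\zeta_\nu=\min(\theta(c)/\nu,1),\qquad j_\nu=H(\bar c^+\vee\nu)-H(\bar c^+),$$

$$\psi_w=\pi-G(c\wedge M)-\bar p,\qquad\psi_a=\pi+H(c\vee\nu)-j_\nu-\bar p^+(1-\zeta_\nu).$$

On $\Gamma$ one has $\psi_w=0$ and $\psi_a=\bar p^+\zeta_\nu=0$. The difference $\psi_a-\psi_w$ has the form $\xi(x,t,a)$ required by Lemma 3.2, which we use with $\alpha_0=0$.

The function $j_\nu$ and its first derivatives are bounded and tend to $0$ a.e. Hence $\Xi\to\int_0^\alpha P-\bar c\alpha$ with a uniform lower bound, and the convergence is bounded for $\alpha\le A(L)$. Moreover $\partial_t\Xi\to-\alpha\,\partial_t\bar c$ boundedly.

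By (2.2),

$$-\langle\phi\partial_ta,\psi_a-\psi_w\rangle=\int_\Omega\ell K\nabla p_a\cdot\nabla\psi_a+kK(\nabla p_w-\mathbf g)\cdot\nabla\psi_w.$$

Let $\chi_1=\mathbf 1_{\{c<M\}}$ and $\chi_2=\mathbf 1_{\{c>\nu\}}$. The terms of the integrand that do not involve $\bar p$, $j_\nu$ or $\mathbf g$ add up to

$$\lambda|\nabla\pi|_K^2+(\chi_2-\chi_1)K\nabla\theta\cdot\nabla\pi+kf\big(f\chi_1+(1-f)\chi_2\big)|\nabla c|_K^2.$$

Their integral tends to that of (2.3), by dominated and monotone convergence.

All the other terms pass to the limit by dominated convergence, since $\ell\nabla p_a=0$ on $\{a=0\}$, except

$$\frac{\bar p^+}\nu\mathbf 1_{\{0<\theta<\nu\}}K(\ell\nabla\pi+\nabla\theta)\cdot\nabla\theta\ \ge\ -\frac C\nu\,\ell^2|\nabla\pi|^2\,\mathbf 1_{\{0<\theta<\nu\}}.$$

Near $a=0$ we have $\theta\ge C_\mu^{-1}a^{\gamma+1}$, hence $\ell^2\le C_\mu\theta$. The integral of the right-hand side therefore tends to $0$.

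Using Fatou's lemma at time $\tau$, and $\partial_t\Pi(\bar c)=\bar a\,\partial_t\bar c$, we obtain

$$E(\tau)+\frac1C\int_0^\tau D\le-\int_0^\tau\!\!\int_\Omega\Big(\phi\,\partial_t\bar c\,(a-\bar a)+kK(\nabla\bar p-\mathbf g)\cdot(\nabla p_w-\nabla\bar p)\Big).$$

In particular $D$ is integrable. Now take $\psi=y$ in (2.1). The right-hand side becomes the first integral on the right of (3.4), plus the integral of

$$K(\nabla\bar p-\mathbf g)\cdot\big(\bar k\nabla y-k(\nabla p_w-\nabla\bar p)\big).$$

This is at most $C|k-\bar k||\nabla y|$ on $\{c\le L\}$, and at most $C(|\nabla y|+\sqrt k\,|\nabla p_w-\nabla\bar p|)$ on $\{c>L\}$. Young's inequality and (3.3) give (3.4). ∎

## 4. A convergence result

Set

$$\varepsilon=\mu\quad\text{if }1\le\gamma\le2,\qquad\varepsilon=\mu^{1/(\gamma-1)}\quad\text{if }\gamma\ge2.$$

This choice ensures that

$$\mu\le\varepsilon,\qquad a^2/\ell(a)\le C\varepsilon\quad\text{for }a\ge\varepsilon.\tag{4.1}$$

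**Theorem 4.1 (Convergence to the Richards equation).** *Under Assumptions 1 and 2, let $\bar p$ be a nondegenerate and ventilated Lipschitz solution of $(\mathcal R)$. There are $C$ and $\mu_0>0$ such that, for $\mu\le\mu_0$, every weak solution of $(\mathcal P_\mu)$ satisfies*

$$\operatorname*{ess\,sup}_{(0,T)}E+\int_0^TD\le C\varepsilon.\tag{4.2}$$

*Moreover,*

$$\|a-\bar a\|_{L^\infty(0,T;L^2(\Omega))}+\big\|k(\nabla p_w-\mathbf g)-\bar k(\nabla\bar p-\mathbf g)\big\|_{L^2(\Omega\times(0,T))}\le C\sqrt\varepsilon.$$

The quantity $a-\bar a+A'(\bar c)y$ in (3.4) would be a Taylor remainder if the law $a=A(w)$ of the Richards model held. The defect $a-A(w)$ enters linearly, and the main task is to bound it in $L^1$ by the quadratic quantities $D$ and $E$. Near the water table, we do so through the formal identity

$$\nabla|\Pi(c)-\Pi(w)|=|a-A(w)|\,\nabla w\pm a\nabla p_a.$$

It involves the air pressure only through $a\nabla p_a$, and its first term has a preferred direction, namely that of $\nabla\bar c$. Away from the water table, we use ventilation in the following form.

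**Lemma 4.2.** *For each $\eta>0$ there are $\eta'\in(0,\eta)$ and $C_\eta$ such that, for all $t\in[0,T]$ and all $z\in H^1(\Omega)$ vanishing on $\Gamma\cap\{\bar c(t)>\eta'\}$,*

$$\int_{\{\bar c(t)\ge\eta\}}|z|\le C_\eta\int_{\{\bar c(t)>\eta'\}}|\nabla z|.$$

**Proof.** Let $\bar c(x_0,t_0)\ge\eta$. A path joins $x_0$ to $\Gamma$ in $\{\bar c(t_0)>0\}$. Cover it by a finite chain of overlapping, relatively open subsets of $\overline\Omega$. We choose them with closures in $\{\bar c(t_0)>0\}$, and such that their intersections with $\Omega$ are connected Lipschitz domains.

Suppose that $z$ vanishes on the part of $\Gamma$ lying in the chain. Poincaré's inequality, applied along the chain, bounds the $L^1$ norm of $z$ near $x_0$ by that of $\nabla z$ on the chain. For $t$ near $t_0$, the function $\bar c(t)$ stays above a positive constant on the chain. We conclude by compactness of $\{\bar c\ge\eta\}$ in $\overline\Omega\times[0,T]$. ∎

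**Lemma 4.3.** *Let $X=|a-\bar a+A'(\bar c)y|+(k-\bar k)^2$. There is $\mu_0>0$ such that, for all $\delta>0$, all $\mu\le\mu_0$ and a.e. $t$,*

$$\int_\Omega X\le\delta D+C_\delta(E+\varepsilon).$$

**Proof.** The time is fixed throughout. Choose $r\in(0,L)$ such that

$$\|\nabla\cdot b\|_\infty\,A\le\tfrac12A'\quad\text{on }(0,r],\tag{4.3}$$

and choose $\mu_0$ such that $c_*:=P(\varepsilon)<r$ for $\mu\le\mu_0$. Let $0<\eta<\min(r/4,\eta_0/2,1)$. Constants without the subscript $\eta$ do not depend on $\eta$.

*Step 1: the saturated zone.* On $\{\bar c\le-\eta\}$, by (3.1),

$$X=a+(1-k)^2\le Ca\le Ce/\eta.$$

*Step 2: the unsaturated zone.* Take $\eta'$ from Lemma 4.2, and set $\hat c=[c]_{\eta'/2}^L$ and $z=\hat c-w$. Then $y=z-(\hat c-\bar c)$, and $z=0$ on $\Gamma\cap\{\bar c>\eta'\}$.

On $\{c>\eta'/2\}$ we have $\nabla z=\nabla p_a$ and $\ell\ge(C_\eta\mu)^{-1}$. On $\{c\le\eta'/2,\ \bar c>\eta'\}$ we have $\nabla z=\nabla\bar p+\nabla y$ and $1\le C_\eta e$. Lemma 4.2, Young's inequality and (3.3) give, for any $\delta'>0$,

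$$\int_{\{\bar c\ge\eta\}}|z|\le\delta'D+C_{\eta,\delta'}(E+\mu).\tag{4.4}$$

Furthermore,

$$X\le C_\eta(e+|z|)\quad\text{on }\{\bar c\ge\eta\}.\tag{4.5}$$

Where $c=\hat c$, this follows from Taylor's formula and $(c-\bar c)^2\le C_\eta e$. Where $c\ne\hat c$, it follows from $1\le C_\eta e$.

*Step 3: a pointwise identity near the water table.* Let $S=\{|\bar c|<2\eta\}$. Let $B$ be the convex Lipschitz function on $(-\infty,L]$ which vanishes on $(-\infty,0]$ and satisfies

$$B'(s)=A'(0^+)+\int_0^s|A''|\qquad\text{for }s>0.$$

With the convention $B'(0)=0$, one has $|A'(s)-A'(s')|\le|B'(s)-B'(s')|$ for all $s,s'\le L$. Define

$$u=[c]_{c_*}^r,\qquad v=[w]_{c_*}^r,\qquad\hat w=[w]_{-r}^r,$$

$$\Psi=|\Pi(u)-\Pi(v)|+(\hat w-\bar c)\big(B(\hat w)-B(\bar c)\big),$$

$$N=|A(u)-A(v)|+(\hat w-\bar c)\big(B'(\hat w)-B'(\bar c)\big).$$

Both $\Psi$ and $N$ are bounded and nonnegative. Moreover $\Psi\in H^1(\Omega)$, and its trace vanishes on $\Gamma\cap S$. Let

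$$Z=e+y^2+\varepsilon+\big(\sqrt e+|y|+\varepsilon\big)|\nabla y|+a\mathbf 1_{\{a>\varepsilon\}}|\nabla p_a|.$$

We claim that, a.e. in $S$,

$$X\le C(N+Z),\qquad|\nabla\cdot b|\,\Psi\le\tfrac12N+CZ,\qquad|\nabla\Psi-N\nabla\bar c|\le CZ.\tag{4.6}$$

We shall use $\nabla w=\nabla\bar c-\nabla y$ and

$$\nabla\Pi(u)=a\,\mathbf 1_{\{c_*<c<r\}}(\nabla w+\nabla p_a),\qquad\nabla\Pi(v)=A(v)\mathbf 1_{\{c_*<w<r\}}\nabla w.\tag{4.7}$$

Suppose first that $c\ge r$ or $|w|\ge r$. Then $|c-\bar c^+|\ge r/2$ or $|y|\ge r/2$, so $1\le C(e+y^2)$. The three left-hand sides of (4.6) are bounded by

$$C(1+|y|+|\nabla y|)+a\mathbf 1_{\{a>\varepsilon\}}|\nabla p_a|\le CZ.$$

Suppose now that $c<r$ and $|w|<r$. Then $\hat w-\bar c=-y$, $A(u)=a\vee\varepsilon$ and $A(v)=A(w)\vee\varepsilon$. The first inequality of (4.6) follows from

$$|a-A(w)|\le|A(u)-A(v)|+\varepsilon,$$

$$|A(w)-A(\bar c)-A'(\bar c)(w-\bar c)|\le(w-\bar c)\big(B'(w)-B'(\bar c)\big),$$

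$$(k-\bar k)^2\le2\big(k(a)-k(A(w))\big)^2+2\big(\kappa(w)-\kappa(\bar c)\big)^2\le C|a-A(w)|+Cy^2.$$

The second inequality follows from (4.3), because the second term of $\Psi$ is at most $Cy^2$.

For the third one, (4.7) gives

$$\nabla|\Pi(u)-\Pi(v)|=|A(u)-A(v)|\nabla w+R,\qquad|R|\le a\mathbf 1_{\{a>\varepsilon\}}|\nabla p_a|+2\varepsilon|\nabla w|.$$

Since $|A(u)-A(v)|\le|a-A(w)|\le C(\sqrt e+|y|)$, replacing $\nabla w$ by $\nabla\bar c$ costs at most $CZ$. Finally, the gradient of the second term of $\Psi$ is

$$(w-\bar c)\big(B'(w)-B'(\bar c)\big)\nabla\bar c+O(|y||\nabla y|).$$

This proves (4.6).

*Step 4: integration across the water table.* Let $\chi$ be equal to $1$ on $[-\eta,\eta]$, to $0$ outside $(-2\eta,2\eta)$, and affine on the two remaining intervals. By nondegeneracy and (4.6),

$$\int_\Omega\chi(\bar c)N\le\int_\Omega\chi(\bar c)N\,b\cdot\nabla\bar c\le\int_\Omega\chi(\bar c)\,b\cdot\nabla\Psi+C\int_SZ.$$

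We integrate by parts. The boundary term is nonpositive. So is the term $-\chi'(\bar c)(b\cdot\nabla\bar c)\Psi$ on $\{-2\eta<\bar c<-\eta\}$. The term in $\nabla\cdot b$ is absorbed by means of (4.6). Hence

$$\int_\Omega\chi(\bar c)N\le C\int_SZ+\frac C\eta\int_{\{\eta<\bar c<2\eta\}}\Psi.$$

On the last set we have $\Psi\le C_\eta(e+|z|)$. This is clear where $c\ne\hat c$. Where $c=\hat c$, it follows from $|u-v|\le|z|$ and from the fact that the second term of $\Psi$ is at most

$$C\min(y^2,1)\le C\big(|z|+(c-\bar c)^2\big).$$

Together with Step 1, (4.5) and (4.6), this yields

$$\int_\Omega X\le C\int_SZ+C_\eta\Big(E+\int_{\{\bar c\ge\eta\}}|z|\Big).\tag{4.8}$$

*Step 5: conclusion.* Another integration by parts shows that

$$|S|\le\int_\Omega b\cdot\nabla[\bar c]_{-2\eta}^{2\eta}\le C\eta.$$

The space $V$ is embedded in $L^q(\Omega)$ for some $q>2$. Hence $\int_Sy^2\le C\eta^{2s}\|\nabla y\|_2^2$ for some $s>0$. By (4.1),

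$$a\mathbf 1_{\{a>\varepsilon\}}|\nabla p_a|\le\eta^s\ell|\nabla p_a|^2+C\eta^{-s}\varepsilon.$$

With (3.3) and Young's inequality, we get

$$\int_SZ\le C\eta^sD+C_\eta(E+\varepsilon).$$

We insert this bound and (4.4) into (4.8). It remains to choose first $\eta$, and then $\delta'$, small enough. ∎

**Proof of Theorem 4.1.** The right-hand side of (3.4) is at most $C\int_0^\tau\big(E+\int_\Omega X\big)$. Lemma 4.3, with $\delta$ small, gives

$$E(\tau)+\frac1C\int_0^\tau D\le C\int_0^\tau(E+\varepsilon).$$

Gronwall's lemma then gives (4.2). The estimate on the saturations follows from (3.1). The squared difference of the fluxes is at most $2k|\nabla p_w-\nabla\bar p|^2+CX$, so the estimate on the fluxes follows from (4.2) and Lemma 4.3. ∎

## 5. A regularity result

We now construct solutions to which Theorem 4.1 applies. In this section

$$\Omega=\mathbb T^{d-1}\times(0,1),\quad\Gamma=\partial\Omega,\quad\phi=1,\quad K=\mathrm{Id},\quad\mathbf g=-\mathbf e_d,$$

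and $\kappa$ is $C^1$ on $(0,c_\infty)$. Let $\mathcal K(s)=\int_0^s\kappa$. In the Kirchhoff variable $U=\mathcal K(\bar c)$, problem $(\mathcal R)$ reads

$$\alpha(U)\partial_tU=\Delta U-\beta(U)\partial_dU,\qquad\alpha=\frac{A'}\kappa\circ\mathcal K^{-1},\quad\beta=\frac{\kappa'}\kappa\circ\mathcal K^{-1}.\tag{5.1}$$

The functions $\alpha$ and $\beta$ are locally bounded, continuous except possibly at $0$, and zero on $(-\infty,0]$.

**Theorem 5.1 (Existence of nondegenerate ventilated solutions).** *Let the boundary datum $U_\Gamma<\mathcal K(c_\infty)$ be smooth on $\partial\Omega\times[0,\infty)$. Let $U_0\in W^{2,\infty}(\Omega)$ have trace $U_\Gamma(\cdot,0)$ and satisfy*

$$\min_{\overline\Omega}\partial_dU_0>0,\qquad|\Delta U_0-\beta(U_0)\partial_dU_0|\le C_0\,\alpha(U_0)\quad\text{a.e.}$$

*Then $(\mathcal R)$ has a nondegenerate and ventilated Lipschitz solution on some interval $[0,T]$. If $U_\Gamma$ is constant on each face of $\Omega$, this holds for every $T$.*

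The second condition on $U_0$ expresses that $\partial_tU$ is initially bounded. No smallness is required.

**Proof.** We work on a bounded time interval, on which the data take their values in a compact interval $I$. Choose smooth functions $\alpha_n$ and $\beta_n$, uniformly bounded on $I$, which converge to $\alpha$ and $\beta$ locally uniformly in $I\setminus\{0\}$ and satisfy

$$\alpha_n\ge\alpha+|\beta_n-\beta|+1/n.$$

With $N_0=1+C_0/\min\partial_dU_0$, we have

$$|\Delta U_0-\beta_n(U_0)\partial_dU_0|\le N_0\,\alpha_n(U_0)\,\partial_dU_0.\tag{5.2}$$

Equation (5.1) with coefficients $\alpha_n,\beta_n$ is uniformly parabolic and obeys the comparison principle. By the classical theory [13], it has a solution $U_n$ with values in $I$. This solution is smooth for $t>0$ and belongs to $W^{2,1}_q$ for all $q<\infty$. In particular, $\nabla U_n$ is continuous up to the parabolic boundary.

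Assume for the moment that, for some $\delta>0$ and $\tau>0$,

$$\partial_dU_n\ge\delta\quad\text{on }\partial\Omega\times[0,\tau].\tag{5.3}$$

Set $N_1=N_0+\|\partial_tU_\Gamma\|_\infty/\delta$, so that $N_1\delta>\|\partial_tU_\Gamma\|_\infty$.

*Step 1: the time derivative.* By (5.2), $U_0(x+N_1t\mathbf e_d)$ is a supersolution and $U_0(x-N_1t\mathbf e_d)$ is a subsolution. We compare each of them with $U_n$ on their common domain. For small $t$, the lateral boundary values are correctly ordered, by (5.3), the choice of $N_1$ and the continuity of $\nabla U_n$. Therefore, for small $h>0$, the inequalities

$$U_n(x,t+h)\le U_n(x+N_1h\mathbf e_d,t),\qquad U_n(x,t)\le U_n(x+N_1h\mathbf e_d,t+h)$$

hold at $t=0$ in $\{0<x_d<1-N_1h\}$. For the same reasons they hold on the faces of this layer for $t\le\tau-h$. By comparison they hold inside it. Letting $h\to0$, we get

$$|\partial_tU_n|\le N_1\,\partial_dU_n.\tag{5.4}$$

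*Step 2: elliptic estimates.* By (5.4), at each time

$$\Delta U_n=\sigma_n\partial_dU_n,\qquad|\sigma_n|\le N_2:=C(1+N_1).\tag{5.5}$$

The $W^{2,q}$ estimates and interpolation bound $U_n(t)$ in $C^{1,1/2}(\overline\Omega)$. Then (5.4) bounds $\partial_tU_n$. It follows that $\nabla U_n$ is Hölder continuous in $(x,t)$, uniformly in $n$ and $\tau$.

In particular, $\omega=\partial_dU_n$ is at least $\delta/2$ in a fixed neighborhood of $\partial\Omega$. It is also a nonnegative weak solution of $\Delta\omega=\partial_d(\sigma_n\omega)$. Harnack's inequality for elliptic equations in divergence form with bounded coefficients [12, Theorem 8.20] gives $\partial_dU_n\ge C^{-1}$ in $\Omega\times[0,\tau]$.

*Step 3: validity of (5.3).* Take $\delta=\frac12\min\partial_dU_0$. By the uniform Hölder bound, (5.3) cannot cease to hold before some time $T>0$ independent of $n$.

Suppose now that $U_\Gamma$ takes constant values $U_-<U_+$ on the two faces. Then $N_1=N_0$ and $N_2$ do not depend on $\delta$. The maximum principle for (5.5) gives

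$$\frac{e^{N_2x_d}-1}{e^{N_2}-1}\le\frac{U_n-U_-}{U_+-U_-}\le\frac{1-e^{-N_2x_d}}{1-e^{-N_2}}.$$

Hence $\partial_dU_n\ge\delta_0$ on both faces, with $\delta_0>0$ independent of $\delta$, $\tau$ and $n$. If we take $\delta<\min(\delta_0,\min\partial_dU_0)$, then (5.3) holds for all times, by continuity.

A subsequence of $(U_n)$ thus converges uniformly to a Lipschitz function $U$ with $\partial_dU\ge C^{-1}$. The primitives of $\alpha_n$ and $\beta_n$ converge uniformly, so $\bar p=-\mathcal K^{-1}(U)$ satisfies (2.1). It is nondegenerate, with $b=C\mathbf e_d$. It is ventilated, since $\bar c$ increases with $x_d$. ∎

## 6. An optimality result

A rising water table leaves behind an air saturation of order $\varepsilon$. To see this, take $\gamma\ge2$ and

$$\Omega=(-1,2),\quad\Gamma=\partial\Omega,\quad T=\phi=K=1,\quad\mathbf g=-1,$$

$$P(a)=a,\qquad k(a)=(1-a)^2,\qquad m(a)=a^\gamma.$$

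Let $Y$ solve $Y'=1-Y^+/(1-Y^+)^2$ with $Y(0)=0$. It satisfies $Y'>0$ and $Y<(3-\sqrt5)/2$. The function $\bar p(x,t)=-Y(x-t)$ is a nondegenerate and ventilated Lipschitz solution of $(\mathcal R)$, and $\bar p=t-x$ for $x\le t$.

**Theorem 6.1 (Sharpness of the rate).** *In this example, for $\mu$ small, every weak solution satisfies $E(t)\ge C^{-1}t^3\mu^{1/(\gamma-1)}$ for a.e. $t\in(0,1)$.*

**Proof.** By (2.2), the total flux $Q=-(\lambda\partial_x\pi+k)$ depends only on $t$, and

$$\partial_ta+\partial_x\big(F(t,a)-\partial_x\theta(a)\big)=0,\qquad F(t,a)=f(a)\big(Q(t)+k(a)\big).$$

We first bound $Q$. By (3.1) and (4.2), $\int_{-1}^{-1/2}a\le C\varepsilon$. So $a\le C\varepsilon$ on at least half of this interval. There we have $\lambda\le1+C\varepsilon^\gamma/\mu\le2$. Integrating $\partial_x\pi=-(Q+k)/\lambda$ over $\Omega$, we get $|Q|\le C$.

Let $\underline a=\varepsilon e^{-Mt}x^+$. For $a\le\frac12$ we have $|\partial_aF|\le Ca^{\gamma-1}/\mu$. Since $\varepsilon^{\gamma-1}=\mu$ and $\gamma\ge2$, it follows that

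$$|\partial_xF(t,\underline a)|\le C_1\underline a,$$

with $C_1$ independent of $M\ge0$ and of $\mu$. We take $M=C_1$.

For $\mu$ small, $\theta'=\big((1-a)^{-2}+\mu a^{-\gamma}\big)^{-1}$ is increasing on $(0,2\varepsilon]$, so $\partial_x^2\theta(\underline a)\ge0$. For $\mu$ small we also have $\underline a\le\bar a$ on the parabolic boundary.

Apply Lemma 3.2 with $\alpha_0=1$ and

$$\xi=-\min\big((\theta(\underline a)-\theta(\alpha))^+/\nu,\,1\big).$$

On $[0,2\varepsilon]$ we have $|F(t,a)-F(t,a')|^2\le C_\mu|\theta(a)-\theta(a')|$, because $\gamma/(\gamma+1)\ge\frac12$. We add and subtract the flux of $\underline a$ and use Young's inequality. This gives

$$\langle\partial_ta,\xi\rangle\le C_1\int_\Omega\underline a\,|\xi|+C_\mu\big|\{0<\theta(\underline a)-\theta(a)<\nu\}\big|.$$

As $\nu\to0$, we have $\Xi\to(\underline a-a)^+$ and $0\ge\partial_t\Xi\to-M\underline a\,\mathbf 1_{\{a<\underline a\}}$. Fatou's lemma gives $\int_\Omega(\underline a-a)^+\le0$ for a.e. $t$. Therefore

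$$E(t)\ge\int_\Omega a\bar p^+\ge\varepsilon e^{-Mt}\int_0^tx(t-x)\,dx=\tfrac16\,\varepsilon e^{-Mt}t^3.\qquad∎$$

## 7. A non-convergence result

We say that $\bar p$ has a *sealed pocket* if there are a time $t_0$ and a smooth open set $O$, with $\overline O\subset\Omega$, such that $\bar p(\cdot,t_0)$ is positive on $\partial O$ and negative somewhere in $O$.

Here is an example. Take $\phi=1$, $K=\mathrm{Id}$, $\mathbf g=0$, $A(s)=1-e^{-s}$ for $s\ge0$, and $k(a)=1-a$. Equation (5.1) becomes $\partial_tU^+=\Delta U$. Let $(\lambda_1,\Phi)$ be the first Dirichlet eigenpair of a ball compactly contained in $\Omega\subset\mathbb R^d$, with $\max\Phi=1$. Extend $\Phi$ outside the ball by the radial harmonic function that makes it $C^1$. Then $U=\frac12e^{-\lambda_1t}\Phi$ gives a Lipschitz solution with a sealed pocket.

**Theorem 7.1 (Effect of trapped air).** *Let $K$ be constant, let $\bar p$ be a Lipschitz solution with a sealed pocket, and let $(a_\mu,\pi_\mu)$ be any family of weak solutions.*

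1. *If $d\le2$, no sequence $a_\mu$ with $\mu\to0$ converges to $\bar a$ in $L^1(\Omega\times(0,T))$.*
2. *If $d=3$, then $\displaystyle\liminf_{\mu\to0}\,|\log\mu|\Big(\operatorname*{ess\,sup}_{(0,T)}E+\int_0^TD\Big)>0$.*
3. *The first conclusion holds in every dimension if $\Gamma=\partial\Omega$ and $\bar p(\cdot,t_0)>0$ on $\partial\Omega$.*

**Proof.** Suppose that one of these conclusions fails along a sequence $\mu\to0$. In all cases $a\to\bar a$ in $L^1(\Omega\times(0,T))$.

*Step 1: convergence of the water pressure.* In (3.4), every term on the right-hand side tends to $0$, except possibly $-\iint\phi\,\partial_t\bar a\,y$. By (3.3) and Young's inequality, $\int_0^TD$ is bounded, and $y$ is bounded in $L^2(0,T;V)$. Let $y_\infty$ be a weak limit of $y$. The field

$$k(\nabla p_w-\mathbf g)-\bar k(\nabla\bar p-\mathbf g)-\bar k\nabla y$$

is bounded in $L^2$ and tends to $0$ in $L^1$. Subtracting (2.1) from the first equation of (2.2) and passing to the limit, we find

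$$\iint\bar kK\nabla y_\infty\cdot\nabla\psi=0\qquad\forall\psi\in C_c^1((0,T);V).$$

Hence $y_\infty=0$. Now (3.4) shows that $\int_0^\tau D\to0$ for every $\tau<T$.

*Step 2: choice of a time.* By continuity and the intermediate value theorem, there are numbers $h,\sigma_0>0$, an interval $I\Subset(0,T)$ and a ball $\mathcal B\subset O$ such that, for $t\in I$,

$$\bar p\ge2h\ \text{ on }\Sigma_\sigma=\{x\in O:\operatorname{dist}(x,\partial O)=\sigma\}\quad(0<\sigma<\sigma_0),$$

$$0<\bar p<h/2\ \text{ on }\mathcal B.$$

We take $\sigma_0$ so small that the $\Sigma_\sigma$ are uniformly smooth. In the third case we also require $\bar p\ge2h$ on $\partial\Omega\times I$.

Choose times $t_\mu\in I$ at which (2.2) holds, $a-\bar a\to0$ in $L^1(\Omega)$, and $\|\nabla y\|_2\to0$. In the second case we can require in addition that $\|\nabla y\|_2^2=o(1/|\log\mu|)$. We work at these times. By (3.2) and the integrability of $\kappa$,

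$$\bar p+y-C\mu\le\pi\le\bar p+y+c\wedge L.\tag{7.1}$$

Set $\rho=(h-\pi)^+$. For $\mu$ small, $\rho\le(|y|-h/2)^+$ on the surfaces $\Sigma_\sigma$.

*Step 3: a cut-off function.* There is a set $J\subset(0,\sigma_0)$, of measure at least $\sigma_0/2$, such that $\|y\|_{H^1(\Sigma_\sigma)}\le C\|\nabla y\|_2$ for $\sigma\in J$.

If $d\le2$, the Sobolev embedding gives $\rho=0$ on these $\Sigma_\sigma$ when $\mu$ is small.

If $d=3$, we use Trudinger's inequality on a compact surface (see [12, Theorem 7.15]):

$$\int_{\Sigma_\sigma}\exp\Big(\frac{y^2}{C\|y\|_{H^1(\Sigma_\sigma)}^2}\Big)\le C.$$

For $\sigma\in J$ and $\mu$ small, it gives

$$\int_{\Sigma_\sigma}\rho^2\le C\exp\Big(-\frac{h^2}{C\|\nabla y\|_2^2}\Big)\le\mu^2.$$

Define $\zeta(x)=|J\cap(0,\operatorname{dist}(x,\partial O))|/|J|$ in $O$, and $\zeta=0$ outside $O$. In the third case, take $\zeta=1$ instead. In every case $\zeta\rho\in H_0^1(\Omega)$ and $\zeta=1$ on $\mathcal B$. Since $\lambda\le C/\mu$, we also have

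$$\int_\Omega\lambda\rho^2|\nabla\zeta|^2\to0.$$

*Step 4: a minimum principle for $\pi$.* The second equality of (2.2) and the constancy of $K\mathbf g$ give

$$\int_\Omega\lambda K\nabla\pi\cdot\nabla\psi=\int_\Omega(k-1)K\mathbf g\cdot\nabla\psi\qquad\forall\psi\in H_0^1(\Omega).$$

The choice $\psi=\zeta^2\rho$ leads to

$$\int_\Omega\lambda|\nabla(\zeta\rho)|^2\le C\int_\Omega\lambda\rho^2|\nabla\zeta|^2+C\int_\Omega\frac{(1-k)^2}\lambda.$$

Now $\lambda\ge k+m\ge C^{-1}$, and $(1-k)^2/\lambda\to0$ uniformly on $[0,1]$. Hence $\rho\to0$ in $L^2(\mathcal B)$.

On the other hand $\bar a=0$ on $\mathcal B$, so $c\wedge L\to0$ in measure there. By (7.1), $\rho\ge h/2-o(1)$ in measure on $\mathcal B$. This is a contradiction. ∎

**Corollary 7.2 (Criterion for the Richards approximation).** *Let $d\le3$, let $K$ be constant and let $\Gamma=\partial\Omega$. Let $\bar p$ be a nondegenerate Lipschitz solution which does not vanish on $\partial\Omega\times[0,T]$. A family of weak solutions of $(\mathcal P_\mu)$ satisfies (4.2) as $\mu\to0$ if and only if $\bar p$ is ventilated. If $d\le2$, this is also equivalent to the convergence of $a_\mu$ to $\bar a$ in $L^1(\Omega\times(0,T))$.*

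**Proof.** In view of Theorems 4.1 and 7.1, it suffices to show that a solution which is not ventilated has a sealed pocket. Let $W$ be a component of $\{\bar c(t_0)>0\}$ that does not meet $\partial\Omega$. Then $\overline W\subset\Omega$, because $\bar c\ne0$ on $\partial\Omega$.

Near each point $x_0\in\partial W$ we have $b(x_0,t_0)\cdot\nabla\bar c\ge\frac12$. So $\{\bar c(t_0)=0\}$ is locally a Lipschitz graph, with $W$ on one side and $\bar c<0$ on the other. Consequently $\bar p(t_0)>0$ at all points outside $\overline W$ that are close enough to $\overline W$. Any sufficiently small smooth neighborhood $O$ of $\overline W$ is then a sealed pocket. ∎

In dimension three, we do not know whether convergence at a logarithmic or slower rate can occur in the presence of a sealed pocket when part of the boundary is open to the atmosphere.
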